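# WHEN DOES A NEW CLASS OF OPTICAL SOLITONS EXIST?

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine exactly which coefficients of the higher order nonlinear Schrödinger equation allow a bright solitary wave, and exactly which allow one outside the known *sech* family. The coefficient space splits into three explicit parts. In the first there is no solitary wave. In the second the *sech* pulse is the only one. In the third there are infinitely many on each carrier frequency of an open set, and these include chirped waves except for Hirota's equation. We assume neither integrability, nor small coefficients, nor an ansatz for the profile. The *sech* power series proposed earlier as a new class of solitons turn out to describe time shifts of the ordinary pulse.

&nbsp;

A light pulse can travel along a fibre without changing shape when dispersion and nonlinearity balance [1,2]. For picosecond pulses this balance is described by the nonlinear Schrödinger equation (NLS). Shorter pulses obey the higher order equation (HNLS) of Kodama and Hasegawa [3],

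$$
E_z=i(\alpha_1E_{\tau\tau}+\alpha_2|E|^2E)+\alpha_3E_{\tau\tau\tau}+\alpha_4(|E|^2E)_\tau+\alpha_5(|E|^2)_\tau E. \tag{1}
$$

The last three terms represent third order dispersion, self-steepening and the Raman term. Throughout, the $\alpha_i$ are arbitrary real numbers with $\alpha_3\ne0$.

Exact solitons are known in the integrable cases of Hirota [4] and of Sasa and Satsuma [5], and no other case passes the Painlevé test [6]. A *sech* pulse exists for a much larger set of coefficients [7,8], and its stability is studied in [9,10]. For the associated complex mKdV equation, waves with a linear phase are classified in [11]. Ghosh and Nandy [12], following [13], proposed further solitons in the form of power series in *sech*. For $\alpha_4=\alpha_5=0$, multi-hump waves have been found by numerical and asymptotic methods [14–16]. These works treat special coefficients or special profiles. To our knowledge, it has not been decided for which coefficients (1) has solitary waves, or when the *sech* pulses exhaust them.

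We first remove the second derivative by the usual gauge transformation

$$
E=e^{-i\kappa\tau-2i\alpha_3\kappa^3z}q(x,t),\qquad x=\tau+\alpha_1\kappa z,\quad t=\alpha_3z,\quad \kappa=\frac{\alpha_1}{3\alpha_3}. \tag{2}
$$

This gives

$$
q_t=q_{xxx}+i\gamma_0|q|^2q+\gamma_1|q|^2q_x+\gamma_2(|q|^2)_xq, \tag{3}
$$

$$
\gamma_0=\frac{3\alpha_2\alpha_3-\alpha_1\alpha_4}{3\alpha_3^2},\qquad \gamma_1=\frac{\alpha_4}{\alpha_3},\qquad \gamma_2=\frac{\alpha_4+\alpha_5}{\alpha_3}. \tag{4}
$$

The reduced equation of [12] is (3) with $\gamma_0=0$. Hirota's case is $\gamma_0=\gamma_2=0$, and the Sasa–Satsuma case is $\gamma_0=0$, $\gamma_1=2\gamma_2$.

A *solitary wave* is a solution $q=e^{i\Omega t}U(x+vt)$ with real $\Omega,v$ and a nonzero complex profile $U\in H^1(\mathbb R)$. With $\rho=|U|^2$, the profile satisfies

$$
U'''-vU'-i\Omega U+i\gamma_0\rho U+\gamma_1\rho U'+\gamma_2\rho'U=0. \tag{5}
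$$

We call the wave *chirped* if $U$ is not a real function times $e^{i(kx+\theta)}$ for any real constants $k,\theta$. We shall see that every solitary wave has a unique carrier $\xi\in\mathbb R$ and decay rate $\eta\ge0$ such that

$$
v=\eta^2-3\xi^2,\qquad \Omega=2\xi(\xi^2+\eta^2). \tag{6}
$$

Put $g=(\gamma_1+2\gamma_2)/3$. Up to translation and a constant phase, the known *sech* family is

$$
U=\eta\sqrt{2/g}\;e^{i\xi x}\operatorname{sech}\eta x,\qquad g>0,\quad \eta>0,\quad 2\gamma_2\xi=\gamma_0. \tag{7}
$$

In this paper we prove the following three statements, which together cover all coefficients.

**(I)** *If $\gamma_0=0$, $\gamma_1\le0$ and $\gamma_1+2\gamma_2\le0$, there is no solitary wave.*

**(II)** *If $\gamma_0=0$ and $\gamma_1\le0<\gamma_1+2\gamma_2$, every solitary wave is a pulse (7) with $\xi=0$, up to translation and phase.*

**(III)** *If $\gamma_0\ne0$ or $\gamma_1>0$, the inequality*

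$$
\xi(\gamma_0+\gamma_1\xi)>0 \tag{8}
$$

*defines a nonempty open set of carriers. For each such $\xi$ there are solitary waves with carrier $\xi$ and decay rates $\eta_1>\eta_2>\dots\to0$. They consist of one or two nearly sech-shaped humps, and they are chirped whenever $2\gamma_2\xi\ne\gamma_0$.*

As a consequence we obtain a sharp criterion. *HNLS has a solitary wave outside the family (7) if and only if*

$$
3\alpha_2\alpha_3\ne\alpha_1\alpha_4,\qquad\text{or}\qquad \alpha_3\alpha_4>0\ \text{ and }\ \alpha_4+\alpha_5\neq0. \tag{9}
$$

Let us begin with some general properties of (5). It is invariant under translations, phase rotations and the reversal $U(x)\mapsto\overline{U(-x)}$. Complex conjugation changes the signs of $\Omega$ and $\gamma_0$. An $H^1$ solution has $U'''\in L^2$, so it is smooth and $U,U',U''\to0$ at $\pm\infty$.

Since $\rho$ and $\rho'$ are integrable, (5) may be read as a linear equation with an integrable perturbation of constant coefficients. Levinson's theorem [17] then applies on each half-line: if the roots $\lambda$ of $\lambda^3-v\lambda-i\Omega$ are simple, there is a basis of solutions with

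$$
(U,U',U'')=e^{\lambda x}\big[(1,\lambda,\lambda^2)+o(1)\big].
$$

Three distinct imaginary roots would therefore allow no decaying solution. Hence the roots are $-2i\xi$ and $i\xi\pm\eta$ with $\eta\geq0$, which is (6). If $\eta>0$, the wave decays exponentially at both ends, and

$$
U'/U\to i\xi-\eta,\qquad U''/U\to(i\xi-\eta)^2\qquad(x\to+\infty). \tag{10}
$$

The case $\eta=0$ permits algebraic tails and will be treated separately.

*The unchirped solitary waves are exactly the pulses (7).* Indeed, put $U=e^{ikx}f$ with $f$ real. The real part of (5), integrated once, and the imaginary part give

$$
f''=(v+3k^2)f-gf^3,\qquad 3kf''=(k^3+vk+\Omega)f-(\gamma_0+\gamma_1k)f^3.
$$

The first equation has a nonzero decaying solution only if $g>0$ and $v+3k^2>0$, and that solution is a *sech*. The second then requires $2\gamma_2k=\gamma_0$ and (6) with $\xi=k$. This gives (7).

The profiles in [12] are real, so neither series given there can produce a new solitary wave. The odd series can be summed explicitly. Its recursion is the one for a solution $C_1u+C_3u^3+\cdots$ of $f''=f-2f^3$, where $u=\operatorname{sech}s$, and it determines all coefficients from $C_1$. For $C_1>0$ and $s\ge0$,

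$$
\operatorname{sech}(s-\ln C_1)=\frac{2C_1u}{1+C_1^2+(1-C_1^2)\sqrt{1-u^2}}. \tag{11}
$$

The series is thus the expansion of (11). The group of nonlinear transformations in [12] is the group of time shifts, together with a change of sign.

We now turn to (I) and (II), and take $\gamma_0=0$. Define

$$
h=g-\gamma_1,\qquad j=\operatorname{Im}\bar UU',\qquad W=U''-vU+g\rho U,\qquad H=|U'|^2-v\rho+\tfrac12g\rho^2.
$$

Since $\rho U'=(\tfrac12\rho'+ij)U$, equation (5) becomes

$$
W'=i(\Omega+hj)U. \tag{12}
$$

Also $j'=\operatorname{Im}\bar UW$ and $H'=2\operatorname{Re}\bar U'W$. Differentiation and decay at infinity now give

$$
|W|^2=2\Omega j+hj^2,\qquad 2\operatorname{Re}\bar UW=H. \tag{13}
$$

These are travelling-wave forms of the known conservation laws of energy and power [11,18].

If $U$ vanished at a point, (13) would force $W=U'=0$ there, and so $U\equiv0$. We may therefore introduce real variables by

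$$
U'/U=p+ik,\qquad W/U=n+im,\qquad R=g\rho,\qquad S=h\rho.
$$

Then $j=\rho k$, $H=2\rho n$, $\rho'=2p\rho$, and

$$
\begin{aligned}
p'&=v-R+n-p^2+k^2, & k'&=m-2pk,\\
n'&=km-pn, & m'&=\Omega+Sk-pm-kn.
\end{aligned} \tag{14}
$$

The integrals (13) read

$$
2n=p^2+k^2-v+\tfrac12R,\qquad n^2+m^2=2\Omega k+Sk^2. \tag{15}
$$

*If $\Omega=0$, the wave is (7) with $\xi=0$, whatever $\gamma_1$ and $\gamma_2$ are.* To see this, note that (13) gives $|j'|\le|h|^{1/2}|U|\,|j|$. Thus $j$ either vanishes identically or has no zero. In the first case the phase is constant and we have (7). In the second case we may take $j>0$ by conjugation.

If $\eta>0$, then $|U|$ is integrable and $\ln j$ is bounded, contradicting $j\to0$. If $\eta=0$, then $v=0$, and (14), (15) give

$$
(m/k)'=n^2/k^2-n+pm/k,\qquad p'=p^2+3k^2-3n.
$$

The function $\chi=m/k+p/3$ therefore satisfies $\chi'=p\chi+(n/k-k)^2$, so $\chi/|U|$ is nondecreasing. But $\chi$ is the logarithmic derivative of $j\rho^{1/6}$, which is positive and tends to zero at both ends. Hence $\chi$ is positive at some point and negative at a later one, a contradiction.

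It remains to exclude $\Omega\ne0$ when $\gamma_1\le0$. By conjugation we take $\Omega>0$, so that $\xi>0$. The first identity in (13) forbids small negative values of $j$. Since $j$ is continuous and tends to zero, we have $j\ge0$, and hence $k\ge0$, everywhere.

Suppose first that $g\le0$. With $Z=U'+2i\xi U$, equation (5) is

$$
(\partial_x-i\xi)^2Z-\eta^2Z+\gamma_1\rho U'+\gamma_2\rho'U=0.
$$

Multiply by $\bar Z$, take the real part and integrate. Using $\rho|U'|^2=\tfrac14\rho'^2+j^2$, we obtain

$$
\int\big(|Z'-i\xi Z|^2+\eta^2|Z|^2\big)\,dx=\int\big(\gamma_1j^2+2\gamma_1\xi\rho j+\tfrac34g\rho'^2\big)\,dx\le0. \tag{16}
$$

Thus $Z'=i\xi Z$. Decay forces $Z=0$ and then $U=0$. This proves (I).

Suppose next that $g>0$, so that $R>0$. The right side of (16) now has no definite sign. In its place we use the function

$$
L=pn+Km,\qquad K=k+\mu,\qquad \mu=\sqrt{p^2+k^2+R}. \tag{17}
$$

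*We claim that $L'>0$ at every zero of $L$.*

By (15), $\mu^2=2n+v+R/2$, so $\mu\mu'=km-pn+pR/2$. From (14),

$$
L'=-2pL+n^2+m^2+(v-R-\mu k)n+(\mu p+\mu')m+K(\Omega+Sk). \tag{18}
$$

If $k=0$, then $n=m=0$ by (15), and $L'=K\Omega>0$. At a zero of $L$ with $k>0$ we have $pn=-Km$, and we substitute

$$
v=\mu^2-2n-\frac R2,\qquad \Omega=\frac{n^2+m^2-Sk^2}{2k},\qquad \mu\mu'=(k+K)m+\frac{pR}2.
$$

Together with $(\mu-k)K=p^2+R$, these turn (18) into

$$
L'=\Big(\frac K{2k}+\frac{2K}\mu\Big)m^2+\frac{p^2+R}{2kK}\,n^2-\Big(1-\frac{p^2+R}{2K^2}\Big)Rn+\frac{SkK}2+\frac{pRm}{2\mu}.
$$

Write $n=kKy$, so that $m=-kpy$, and recall that $S-R=-\gamma_1\rho$. We arrive at the identity

$$
\frac{2L'}{kK}=\Big(2+\frac{4k}\mu\Big)p^2y^2+R(y-1)^2-\gamma_1\rho+\frac{R^2y}{K^2}-\frac{Rkp^2}{\mu K^2}\,y. \tag{19}
$$

Here $-\gamma_1\rho\ge0$. Since $R,p^2\le\mu^2\le K^2$ and $4k\mu\le K^2$, we have

$$
0\le \frac{Rkp^2}{\mu K^2}\le\frac14\min(R,p^2).
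$$

The right side of (19) is therefore positive in each of three ranges:

- For $y\le0$ it is at least $R(y-1)^2+Ry=R(y^2-y+1)$.
- For $0<y\le\frac12$ it is at least $R/4-R/8$.
- For $y>\frac12$ it is at least $2p^2y^2-p^2y/4+R^2y/K^2$.

This proves the claim.

It follows that either $L>0$ for all large $x$, or $L<0$ everywhere. Reversal replaces $L(x)$ by $-L(-x)$, so we may assume the former. We show that this is incompatible with $U\in H^1$.

If $\eta>0$, then (10) gives $p+ik\to-\eta+i\xi$ and $n+im\to2\xi^2-2i\xi\eta$. Hence

$$
L\to-2\xi\eta\big(2\xi+\sqrt{\xi^2+\eta^2}\big)<0,
$$

a contradiction.

If $\eta=0$, then $v=-3\xi^2$ and $\Omega=2\xi^3$. Eliminating $n$ from (15) and using $R>0$, we find

$$
m^2+\tfrac32\xi^2p^2+\tfrac14(k-\xi)^2(k^2+2\xi k+9\xi^2)\le Sk^2. \tag{20}
$$

So $p$, $m$, $k-\xi$ and $\mu-\xi$ are $O(\rho^{1/2})$ as $x\to\infty$, and $n\to2\xi^2$. The function $\Phi=\rho(n+\xi k)$ then satisfies $\Phi/\rho\to3\xi^2$. For large $x$ and some constant $c$,

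$$
\Phi'=\rho L-(\mu-\xi)\rho m\ge-c\,\Phi^2.
$$

Thus $1/\Phi$ grows at most linearly, and $\rho$ is not integrable. This contradiction proves (II).

Let us now construct the waves in (III), with $\gamma_0$ arbitrary. The mechanism is known: the radiation emitted by one hump is absorbed by a second one at a suitable distance. It underlies the asymptotic construction of Calvo and Akylas [15] and the theorem of Mielke, Holmes and O'Reilly [19] on orbits near a given saddle-centre loop. We have no such loop to start from, and the radiation is too small to be found by a power expansion. For a different equation, a comparable quantity is evaluated in [20] by means of a Stokes constant. The argument below needs only the phase of the radiation, and works whether or not its amplitude vanishes.

Fix $\xi$ satisfying (8). By conjugation we may take $\xi>0$. Define $v,\Omega$ by (6) and put

$$
U=\beta\eta\,e^{i\xi x}V(s),\qquad s=\eta x,\qquad \beta^2=\frac{6\xi}{\gamma_0+\gamma_1\xi},\qquad \varepsilon=\frac{\eta}{3\xi}.
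$$

With $a=\beta^2\gamma_1$, $b=\beta^2\gamma_2$, and primes now denoting $d/ds$, equation (5) becomes

$$
(\varepsilon\partial_s+i)(V''-V)+M=0,\qquad M=2i|V|^2V+\varepsilon\big[a|V|^2V'+b(|V|^2)'V\big]. \tag{21}
$$

Introduce $Y=(A,B,C)$ through

$$
V=A+B+C,\qquad V'=B-A-iC/\varepsilon,\qquad V''=A+B-C/\varepsilon^2.
$$

Then (21) is equivalent to

$$
Y'=\Lambda Y+G_\varepsilon(Y),\qquad \Lambda=\operatorname{diag}\Big(-1,1,-\frac i\varepsilon\Big),\qquad G_\varepsilon=\frac{M}{1+\varepsilon^2}\Big(-\frac{\varepsilon+i}2,\,-\frac{\varepsilon-i}2,\,\varepsilon\Big). \tag{22}
$$

Because $\varepsilon V'=\varepsilon(B-A)-iC$, the map $G_\varepsilon$ is a homogeneous cubic polynomial in $Y,\bar Y$ with coefficients smooth in $\varepsilon\in[0,1]$. Its third component carries a factor $\varepsilon$.

We use two properties of (22). First,

$$
\Big[2\operatorname{Re}\big((\varepsilon+i)\bar AB\big)-\frac{1+\varepsilon^2}{2\varepsilon}|C|^2\Big]'=-\operatorname{Re}\bar VM=-\frac{\varepsilon(a+2b)}4(|V|^4)'.
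$$

A solution that tends to zero at $-\infty$ therefore satisfies

$$
(1+\varepsilon^2)|C|^2=4\varepsilon\operatorname{Re}\big((\varepsilon+i)\bar AB\big)+\tfrac12\varepsilon^2(a+2b)|V|^4. \tag{23}
$$

Second, reversal maps a solution $Y$ to the solution $Y^*(s)=(\bar B,\bar A,\bar C)(-s)$. Suppose that a solution decaying exponentially at $-\infty$ reaches a point where

$$
|A|=|B|,\qquad AB\bar C^2\ \text{ is real and positive}. \tag{24}
$$

After a phase rotation, $B=\bar A$ and $C$ is real there. The solution then coincides with its reversal about that point, so it is a solitary wave.

We take the solution defined by

$$
Y(s)=(0,2e^s,0)+\int_{-\infty}^se^{\Lambda(s-r)}G_\varepsilon(Y(r))\,dr. \tag{25}
$$

Since $\|e^{\Lambda s}\|\le e^s$ for $s\ge0$, this equation is a contraction in the norm $\sup e^{-s}|Y(s)|$ on a far left half-line, uniformly in $\varepsilon$. Its solution depends continuously on $\varepsilon>0$. With $G_0$ in place of $G_\varepsilon$, the solution is the NLS soliton

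$$
Y_0=\tfrac12\operatorname{sech}^2\!s\;(e^s,e^{-s},0).
$$

Subtracting the two equations and applying Gronwall's inequality gives $|Y-Y_0|=O(\varepsilon e^s)$ on every fixed half-line $s\le s_0$. Equation (25) also gives $A=O(e^{3s})$ and $C=O(\varepsilon e^{3s})$ for $s\le1$.

The function $|A_0|^2-|B_0|^2$ has a simple zero at $s=0$. The equations for $A$ and $B$ contain no factor $1/\varepsilon$, so $|A|^2-|B|^2$ is $C^1$-close to it near that zero. A translation and a phase rotation, both $O(\varepsilon)$ and continuous in $\varepsilon$, therefore arrange $B(0)=\overline{A(0)}$. After this normalisation,

$$
Y(0)-Y^*(0)=(0,0,i\delta),\qquad \delta=2\operatorname{Im}C(0)=O(\varepsilon),
$$

and for $s\ge0$,

$$
|Y^*|\le ce^{-s},\qquad |B^*|\le ce^{-3s},\qquad |C^*|\le c\varepsilon e^{-3s}. \tag{26}
$$

From now on we choose $s_0$ large, and then $\varepsilon$ small depending on $s_0$. The constants $c$ depend on neither.

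At $s_0$ the following three inequalities hold strictly, by closeness to $Y_0$:

$$
|B|\le|A|,\qquad |C|\le|A|,\qquad |e^sA-2|\le1. \tag{27}
$$

Follow the solution as long as they hold. On such an interval, (23) gives $|C|\le c\varepsilon^{1/2}|A|$. Moreover $A'/A=-1+O(e^{-2s})$, which gives $|e^sA-2|\le\frac12$. Hence only the first inequality can fail.

Let $T\in(s_0,\infty]$ be the first point beyond $s_0$ where $|B|=|A|$. We have $|Y|\le ce^{-s}$ for $0\le s\le T$. If $T=\infty$, the solution is already a solitary wave.

Suppose instead that $T<\infty$ for all $\varepsilon$ in some interval $(0,\varepsilon_0)$. At $s=T$,

$$
(|B|^2-|A|^2)'=4|A|^2+O(|A|^4)>0,
$$

so $T$ and $Y(T)$ are continuous in $\varepsilon$. On $[0,T]$ we have $|G_\varepsilon(Y)-G_\varepsilon(Y^*)|\le ce^{-2s}|Y-Y^*|$. Gronwall's inequality, followed by integration of the third component of (22), yields

$$
|Y-Y^*|\le c|\delta|e^s,\qquad |C-C^*-i\delta e^{-is/\varepsilon}|\le c\varepsilon|\delta|. \tag{28}
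$$

Equations (26)–(28) give

$$
e^{-T}\le|B(T)|\le ce^{-3T}+c|\delta|e^T.
$$

As $s_0$ is large, this implies $e^{-2T}\le c|\delta|$. In particular $\delta\ne0$, $|C^*(T)|\le c\varepsilon|\delta|$ and $|V(T)|^4\le c\delta^2$. By (28) and (23), at $s=T$,

$$
C=i\delta e^{-iT/\varepsilon}\big(1+O(\varepsilon)\big),\qquad 4\varepsilon\operatorname{Re}\big((\varepsilon+i)\bar AB\big)=\delta^2\big(1+O(\varepsilon)\big)>0. \tag{29}
$$

Now factor

$$
AB\bar C^2=\frac{A^2}{|A|^2}\cdot\bar AB\cdot\bar C^2.
$$

Both $A$ and $(\varepsilon+i)\bar AB$ lie in the right half-plane, by (27) and (29). The value of $AB\bar C^2$ at $T$ is thus nonzero, and has a continuous argument of the form

$$
2T/\varepsilon+O(1),\qquad 0<\varepsilon<\varepsilon_0.
$$

Since $T>s_0$, this argument tends to infinity as $\varepsilon\to0$. It must pass through multiples of $2\pi$, and at those values of $\varepsilon$ condition (24) holds.

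Every sufficiently short interval $(0,\varepsilon_0)$ therefore contains a value of $\varepsilon$ at which either $T=\infty$, or $T<\infty$ and (24) holds. Both alternatives give a solitary wave.

The shape follows from the convergence $Y\to Y_0$ on fixed half-lines and the bound $|Y|\le ce^{-s}$ on $[0,T]$. In the first alternative $|V|=\operatorname{sech}s+o(1)$ uniformly. In the second, $|V|=\operatorname{sech}s+\operatorname{sech}(s-2T)+o(1)$ uniformly, and $T\to\infty$ because $\delta\to0$. An unchirped wave belongs to (7) and has $2\gamma_2\xi=\gamma_0$. This completes the proof of (III).

Finally we derive the criterion (9), which says that $\gamma_0\neq0$, or that $\gamma_1>0$ and $\gamma_2\ne0$. If it holds, at most one carrier satisfies $2\gamma_2\xi=\gamma_0$, and (III) supplies chirped waves. If it fails, we are in case (I), in case (II), or in Hirota's case $\gamma_0=\gamma_2=0$, $\gamma_1>0$.

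In Hirota's case $g>0>h$. Waves with $\Omega=0$ have already been identified, so take $\Omega>0$. Inequality (20), which did not use the sign of $\gamma_1$, cannot hold with $S<0$. Hence $\eta>0$, and the wave lies on the two-dimensional unstable manifold of the origin of (5). The nonzero points of this manifold form a single orbit under translations and phase rotations. The pulse (7) exists for every $\xi$ in this case and lies on that orbit, so it is the only solitary wave.

To conclude, HNLS has bright solitary waves for all coefficients outside the set in (I), and it has a class of solitary waves beyond the *sech* pulse precisely under condition (9). For the reduced equation with $\gamma_0=0$, the number of solitary waves up to translation, phase and scaling is zero, one or infinite, according to the signs of $\gamma_1$ and $\gamma_1+2\gamma_2$. In case (III) we have not listed all the waves, nor decided which of the one-hump and two-hump alternatives occurs for given coefficients. The stability of the chirped waves, which matters for their use in transmission, also remains to be studied.
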